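\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\renewenvironment{proof}[1][{}]{\medskip\noindent{\bf Proof of {#1}.}}{\qed\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\op}{\overline{p}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\capa}{cap}

\title{Exact Determinant Criteria for Non-degenerate Multistationarity, and a Counterexample to the Nondegeneracy Conjecture}
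\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A determinant criterion of Wiuf and Feliu decides whether a network is injective for all kinetics with a given influence specification. When the criterion fails, the network may or may not have several non-degenerate steady states. We decide this question for every stoichiometric matrix and every influence specification. For Hill-type and for general monotonic kinetics, a network that admits positive steady states has the capacity for two non-degenerate ones exactly when the symbolic Jacobian determinant has coefficients of both signs. For power-law kinetics the same holds only after an explicit factor is removed from the determinant. We then fix the kinetic order and disprove the Nondegeneracy Conjecture of Joshi and Shiu. For every $\ell\geq 3$ there is a bimolecular mass-action network whose maximal number of positive steady states is $\ell$, but which never has more than two non-degenerate ones.
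\end{abstract}

\section{Introduction}

A network of interacting species is usually modeled by a system $\dot c=AK(c)$. The stoichiometric matrix $A$ is known, but the vector $K$ of reaction rates often is not. What one typically knows is an influence specification $Z$, which records whether each species enhances, inhibits or has no effect on each reaction. A central problem is to decide from $A$ and $Z$ whether several positive steady states can coexist in a stoichiometric class, since this is what allows a system to act as a switch. Non-degenerate steady states are of particular interest, because they persist when the rates are perturbed.

The standard way to exclude multistationarity is injectivity \cite{CF,SF}. The main theorem of Wiuf and Feliu \cite{WF} attaches a polynomial $p_Z$ to $A$ and $Z$. It states that injectivity over strictly monotonic, differentiable or power-law kinetics is in each case equivalent to $p_Z$ being non-zero with coefficients of a single sign. Further characterizations of injectivity appear in \cite{BP,FMR,M+}. In the converse direction, Banaji and Pantea \cite{BP} showed that a non-injective network that admits a positive steady state has two of them for some power-law kinetics, but these may be degenerate. Vassena \cite{Vas} obtained non-degenerate ones, for general and Hill-type kinetics, under an additional structural hypothesis. To our knowledge, no necessary and sufficient criterion for non-degenerate multistationarity over these classes has been given.

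We provide such a criterion in Theorem~\ref{main}. The classes of kinetics in \cite{WF} cannot be told apart by injectivity, but they can by non-degenerate multistationarity. For Hill-type and general kinetics the criterion is that $p_Z$ has coefficients of both signs. For power-law kinetics one must first divide $p_Z$ by the greatest common divisor of certain partial sums of its terms. The quotient, which we call the primitive determinant, excludes non-degenerate multistationarity in networks that fail the test of \cite{WF}, and it does so whenever this exclusion is true.

One would like to go further: to fix the kinetic order, as in mass-action kinetics, and to treat any number of steady states. The expected statement here is the Nondegeneracy Conjecture of Joshi and Shiu \cite{JS}. It says that if the maximal number of positive steady states of a mass-action network is finite, then it is attained by non-degenerate steady states. It has been proved for certain small networks \cite{JS,SdW}, for networks of rank one \cite{LTZ}, and for two steady states in networks that admit a non-degenerate one \cite{FHP}. We show that it is false for every number of steady states from three on (Theorem~\ref{counter}).

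The paper is organized as follows. Sections~\ref{sec:not} and \ref{sec:kin} fix the notation and recall the injectivity criterion. Section~\ref{sec:prim} introduces the primitive determinant. Section~\ref{sec:pl} treats power-law kinetics, and Section~\ref{sec:gen} treats the other classes and contains the main theorem. Section~\ref{sec:fixed} concerns fixed kinetic orders, and Section~\ref{sec:rel} compares the results with earlier criteria. The proofs are collected in the Appendix.

\section{Notation}\label{sec:not}

We write $\R_+$ for the positive reals and $c^v=\prod_i c_i^{v_i}$. Logarithms, absolute values and the product $\circ$ are taken entrywise. The submatrix of $M$ with rows in $J$ and columns in $I$ is $M_{J,I}$, and $M^t$ is the transpose.

A real polynomial is \emph{one-signed} if it is non-zero and its non-zero coefficients have the same sign. It is \emph{mixed} if it has coefficients of both signs, and \emph{multi-affine} if it has degree at most one in each variable. We use two elementary facts.
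\begin{enumerate}[(P1)]
\item A mixed multi-affine polynomial takes both signs on the positive orthant. Indeed, any one of its monomials dominates if its variables are set to $T$, the others to $1/T$, and $T$ is large.
\item In a factorization of a non-zero multi-affine polynomial, the factors involve disjoint sets of variables. Hence the polynomial is one-signed if and only if each factor is.
\end{enumerate}

\section{Kinetics, degeneracy and injectivity}\label{sec:kin}

Let $A$ be a real $n\times m$ matrix of rank $s\geq1$. The index $i$ refers to species and $j$ to reactions. An \emph{influence specification} is an $m\times n$ matrix $Z=(z_{j,i})$ with entries in $\{+,-,0\}$, and $\Sigma(Z)$ is the set of real matrices with sign pattern $Z$. We consider positive concentrations only. The following classes are those of \cite{WF}.

\begin{definition}
Let $\mK^d(Z)$ be the set of differentiable maps $K\colon\R^n_+\to\R^m_+$ whose Jacobian $\partial K(c)$ lies in $\Sigma(Z)$ for all $c$. It contains the set $\mK^g(Z)$ of \emph{power-law kinetics} and the set $\mK^H(Z)$ of \emph{Hill-type kinetics}, given respectively by
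$$K_j(c)=k_jc^{v_j}\qquad\text{and}\qquad K_j(c)=k_j\prod_{i:\,z_{j,i}\neq0}\frac{c_i^{v_{j,i}}}{\delta_{j,i}+c_i^{v_{j,i}}}.$$
Here $k_j,\delta_{j,i}>0$, and the \emph{kinetic order} $V=(v_{j,i})$, with rows $v_j$, lies in $\Sigma(Z)$. The \emph{rate vector} is $\kappa=(k_1,\dots,k_m)$.
\end{definition}

For a reaction network, the $j$-th column of $A$ is the product complex minus the reactant complex of the $j$-th reaction. \emph{Mass-action kinetics} is the power-law kinetics in which $v_j$ is the reactant complex.

A \emph{stoichiometric class} is a set $c+\im(A)$. A positive steady state is a point $c\in\R^n_+$ with $AK(c)=0$. It is \emph{non-degenerate} if $A\,\partial K(c)$ is non-singular on $\im(A)$. At a positive steady state, $K(c)$ belongs to
$$\mF=\ker(A)\cap\R^m_+ .$$
We call $A$ \emph{consistent} if $\mF\neq\emptyset$.

\begin{definition}
For a set of kinetics $\mK_0$, let $\capa(\mK_0)$ be the supremum, over all $K\in\mK_0$ and all stoichiometric classes, of the number of non-degenerate positive steady states in the class.
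\end{definition}

Write $A=ER$, where $E$ is $n\times s$ and $R$ is $s\times m$. Then $\im(E)=\im(A)$ and $\ker(R)=\ker(A)$. For an $m\times n$ matrix $M$, the restriction of $AM$ to $\im(A)$ has matrix $RME$ in the basis given by $E$. By the Cauchy--Binet formula its determinant is
\begin{equation}\label{p}
p(M):=\det(RME)=\sum_{\#I=\#J=s}\det(A_{I,J})\det(M_{J,I}).
\end{equation}
Thus a steady state $c$ is non-degenerate if and only if $p(\partial K(c))\neq0$.

Take a variable $x_{j,i}$ for each pair with $z_{j,i}\ne0$, let $Z_X$ be the matrix with entries $z_{j,i}x_{j,i}$, and put $p_Z(X)=p(Z_X)$. This polynomial is multi-affine, and $p(M)=p_Z(|M|)$ for $M\in\Sigma(Z)$.

\begin{theorem}[{\cite[Sections 9 and 10]{WF}}]\label{wf}
Let $\mK_0$ be $\mK^d(Z)$ or $\mK^g(Z)$. The map $AK$ is injective on the positive part of every stoichiometric class, for all $K\in\mK_0$, if and only if $p_Z$ is one-signed.
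\end{theorem}

If $A$ is not consistent or $p_Z=0$, then no kinetics in $\mK^d(Z)$ has a non-degenerate positive steady state. \emph{In Sections~\ref{sec:prim}--\ref{sec:gen} we therefore assume that $A$ is consistent and $p_Z\neq0$.}

\section{The primitive determinant}\label{sec:prim}

Two reactions $j,j'$ are \emph{coupled} if $u_j/u_{j'}$ is the same for all $u\in\mF$. This is the full coupling of metabolic flux analysis \cite{Bur}. Since $\mF$ is open in $\ker(A)$, it means that the coordinates $u_j$ and $u_{j'}$ are proportional on $\ker(A)$. Coupling is an equivalence relation, and its classes are the \emph{coupling classes}.

\begin{definition}\label{prim}
The \emph{weight} of a monomial in the variables $x_{j,i}$ is the list of its degrees in the following groups of variables: $\{x_{j,i}\}_j$ for each species $i$, and $\{x_{j,i}\}_{j\in P,\,i}$ for each coupling class $P$. A polynomial is \emph{$A$-homogeneous} if all its monomials have the same weight.

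Collecting terms of equal weight writes $p_Z$ as a sum of $A$-homogeneous \emph{components}. Let $g_Z$ be their greatest common divisor. The \emph{primitive determinant} is
$$\op_Z=p_Z/g_Z.$$
It is defined up to a non-zero scalar.
\end{definition}

In terms of \eqref{p}, a component is obtained by fixing $I$ and the numbers $\#(J\cap P)$, and summing over the remaining choices of $J$.

Call a rescaling of a matrix \emph{admissible} if it multiplies the rows and columns by positive numbers, with equal factors for coupled rows.

\begin{lemma}\label{content}
The polynomial $g_Z$ is $A$-homogeneous, and no non-constant factor of $\op_Z$ is. An admissible rescaling of $M\in\Sigma(Z)$ does not change the sign of $g_Z(|M|)$.
\end{lemma}

\begin{example}\label{ex:small}
Consider the reactions
$$S_1\to2S_1,\qquad S_1\to0,\qquad S_1\to S_1+S_2,\qquad S_2\to0,\qquad 2S_2\to0,$$
each enhanced by its reactant and influenced by nothing else. The coupling classes are $\{1,2\}$, $\{3\}$, $\{4\}$, $\{5\}$, and
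$$p_Z=(x_{2,1}-x_{1,1})(x_{4,2}+2x_{5,2}).$$
There are two components, with greatest common divisor $x_{2,1}-x_{1,1}$. So $p_Z$ is mixed, but $\op_Z=x_{4,2}+2x_{5,2}$ is one-signed.
\end{example}

\begin{example}\label{ex:enzyme}
The enzyme mechanism used as a running example in \cite{WF} has reactions
$$S_1+S_2\to S_4,\qquad S_4\to S_1+S_2,\qquad S_4\to S_1+S_3,\qquad S_3\to S_2.$$
Let each reaction be enhanced by its reactants, and let $S_1$ inhibit the last one. The coupling classes are $\{1\},\{2\},\{3,4\}$, and
$$p_Z=(x_{1,1}+x_{1,2}+x_{2,4}+x_{3,4})x_{4,3}+x_{1,2}x_{3,4}-x_{1,2}x_{4,1}.$$
The six monomials have distinct weights and no common factor. Hence $\op_Z=p_Z$, which is mixed.
\end{example}

\section{Non-degenerate multistationarity for power-law kinetics}\label{sec:pl}

For power-law kinetics, the primitive determinant plays the role that $p_Z$ plays for injectivity.

\begin{theorem}\label{pl}
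The following are equivalent:
\begin{enumerate}[(i)]
\item $\capa(\mK^g(Z))=1$.
\item For every $K\in\mK^g(Z)$, a non-degenerate positive steady state is the only positive steady state in its stoichiometric class.
\item For each fixed kinetic order $V\in\Sigma(Z)$, the sign of $p(\partial K(c))$ is the same for all rate vectors and all positive steady states $c$.
\item $\op_Z$ is one-signed.
\end{enumerate}
\end{theorem}

The sign in (iii) may depend on $V$ and may be zero. This is how the theorem covers networks that are not injective.

Neither Example~\ref{ex:small} nor Example~\ref{ex:enzyme} is injective, so Theorem~\ref{wf} does not distinguish them. By Theorem~\ref{pl}, the second has two non-degenerate steady states for some power-law kinetics, and the first never does.

\section{Hill-type and general monotonic kinetics}\label{sec:gen}

For the other two classes, the factor $g_Z$ is no obstacle.

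\begin{proposition}\label{hill}
Assume that $p_Z$ is mixed.
\begin{enumerate}[(i)]
\item Some kinetics in $\mK^H(Z)$ has two non-degenerate positive steady states in one stoichiometric class.
\item Let $\ell\geq1$ and $M^*\in\Sigma(Z)$. Some smooth $K\in\mK^d(Z)$ has $\ell$ distinct positive steady states in one stoichiometric class, with $\partial K=M^*$ at each of them.
\end{enumerate}
\end{proposition}

Together with Theorems~\ref{wf} and \ref{pl}, this gives our main theorem. Its first row is the case settled in \cite{WF}.

\begin{theorem}\label{main}
Let $A$ be consistent and $p_Z\neq0$. Exactly one of the following three cases occurs, and the capacities are as indicated.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cl|ccc}
 & & $\capa(\mK^g(Z))$ & $\capa(\mK^H(Z))$ & $\capa(\mK^d(Z))$\\ \hline
(a) & $p_Z$ one-signed & $1$ & $1$ & $1$\\
(b) & $p_Z$ mixed, $\op_Z$ one-signed & $1$ & $\geq2$ & $\infty$\\
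(c) & $\op_Z$ mixed & $\geq2$ & $\geq2$ & $\infty$
\end{tabular}
\end{center}
In cases (b) and (c), if $\mK^d(Z)$ admits one linearly stable positive steady state, then it admits arbitrarily many in a single stoichiometric class.
\end{theorem}

Linear stability is meant relative to the stoichiometric class. The lower bound $2$ cannot be raised for either class of kinetics.

\begin{example}
Let $n=1$ and let all entries of $Z$ be $+$. For $A=(1,-1)$ we are in case (b). Taking reciprocals turns the Hill-type equation $K_1=K_2$ into a trinomial equation, so $\capa(\mK^H(Z))=2$ by Descartes' rule of signs. For $A=(1,1,-1)$ we are in case (c), and the same rule gives $\capa(\mK^g(Z))=2$.
\end{example}

\section{Fixed kinetic order and the Nondegeneracy Conjecture}\label{sec:fixed}

In Theorem~\ref{pl} the kinetic order varies in $\Sigma(Z)$. If it is fixed, a sign change of the determinant no longer yields two non-degenerate steady states. For instance, the mass-action system $\dot c=(k_1-k_2)c+(k_3-k_4)c^2$ has positive steady states with derivative of either sign, but never two non-degenerate ones. In this example multistationarity occurs only as a continuum of steady states. The following conjecture asserts that such continua are the only obstruction.

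\begin{conjecture}[{\cite[Conjecture 2.3]{JS}}]\label{conj}
Suppose that a mass-action network has finitely many positive steady states in every stoichiometric class, for every rate vector. If it admits $\ell$ positive steady states in a class, then it admits $\ell$ non-degenerate positive steady states in a class.
\end{conjecture}

A network is \emph{bimolecular} if every reactant and every product complex consists of at most two molecules. It has \emph{full rank} if $s=n$, so that there is only one stoichiometric class.

\begin{theorem}\label{counter}
For every $\ell\geq3$ there is a bimolecular mass-action network of full rank with the following properties.
\begin{enumerate}[(i)]
\item For every rate vector, either there are at most two positive steady states, or there are exactly $\ell$ and all of them are degenerate.
\item The second alternative occurs for some rate vector. For some other rate vector there are two non-degenerate positive steady states.
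\end{enumerate}
In particular, Conjecture~\ref{conj} is false for every $\ell\geq3$.
\end{theorem}

The gap is as large as possible. By \cite[Theorem C]{FHP}, a multistationary network that satisfies the finiteness hypothesis and admits one non-degenerate positive steady state also admits two in the same class.

The idea of the construction is as follows. If $f$ is a polynomial with $\ell$ real zeros and $\rho=y^2+f(x)^2$, then the map $(x,y)\mapsto(\rho,x\rho)$ has $\ell$ points over the origin and at most two over any other point. We build a network whose sets of steady states are the fibers of a map of this type. Two tools are needed.

Let $B\subset\R^d$ be a closed box with rational vertices and non-empty interior $B^\circ$. Let $\mL(B)$ be the $\Q$-vector space spanned by the functions $\log\lambda$, where $\lambda$ is an affine function with rational coefficients that is positive on $B^\circ$.

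\begin{proposition}\label{realize}
Let $\Phi\colon B^\circ\to\R^d$ have components in $\mL(B)$ and non-singular Jacobian at some point. Then there are a bimolecular mass-action network of full rank and a map $\pi$ from its rate vectors onto $\R^d$ with the following property. For every rate vector $\kappa$, the positive steady states are in bijection with $\Phi^{-1}(\pi(\kappa))$, and the non-degenerate ones correspond to the points where the Jacobian of $\Phi$ is non-singular.
\end{proposition}

The first step of the proof is Gale duality \cite{BS}, used in reverse. Its use for mass-action networks, including the preservation of degeneracy, is developed in \cite{BF}.

The second tool approximates functions by elements of $\mL(B)$ while keeping prescribed zeros exactly. It relies on iterated differences, as in Prouhet's construction of equal power sums \cite{Wri}.

\begin{lemma}\label{dense}
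Let $h$ be a product of non-zero affine functions with rational coefficients, possibly $h=1$. Let $\mL_h$ be the set of smooth functions $g$ on $B$ such that $hg\in\mL(B)$. Then $\mL_h$ is dense in $C^1(B)$.
\end{lemma}

The same tools show that, for a fixed kinetic order, constancy of the sign of the determinant at steady states puts no bound on their number. So both implications between (i) and (iii) of Theorem~\ref{pl} need the freedom in $V$.

\begin{theorem}\label{nofold}
For every $\ell$ there is a bimolecular mass-action network of full rank that has at least $\ell$ positive steady states for some rate vector, although the Jacobian determinant has the same non-zero sign at all positive steady states for all rate vectors.
\end{theorem}

\section{Relation to earlier criteria}\label{sec:rel}

Banaji and Pantea \cite{BP} produce multiple steady states with power-law kinetics from a failure of injectivity. Theorem~\ref{pl} says when these can be chosen non-degenerate. In case (b) they never can.

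Vassena \cite{Vas} considers networks without conservation laws in which only reactants influence a reaction. He proves that a so-called SN-pair of Child Selections yields a saddle-node bifurcation, also for Hill-type kinetics. We borrow his strategy of prescribing the rates and their first two derivatives at one point. We need only a fold of the steady-state equations, and this is why Proposition~\ref{hill}(i) requires no extra hypothesis. In return, we do not assert that the zero eigenvalue at the fold is algebraically simple. For power-law kinetics the second derivatives are not free, and this restriction gives rise to the primitive determinant.

For a fixed kinetic order, tests for multistationarity that go beyond injectivity are given in \cite{ChF,CFMW,Fel}. In \cite{CFMW}, uniqueness is deduced from the sign of the determinant at steady states, for dissipative networks without boundary steady states. Theorem~\ref{nofold} shows that some global hypothesis of this kind is needed.

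We leave several questions open. Theorem~\ref{main} does not cover Michaelis--Menten kinetics with fixed exponents. The networks in Theorem~\ref{counter} are large, and we have not tried to minimize them. They are neither weakly reversible nor fully open, and we do not know whether Conjecture~\ref{conj} holds in those classes.

\appendix
\section{Proofs}

We begin with two auxiliary lemmas.

\begin{lemma}\label{point}
Let $q$ be a mixed irreducible factor of $p_Z$, write $p_Z=qr$, and let $h$ be a polynomial not divisible by $q$. Then there is a positive point at which $q=0$, $rh\neq0$, and some partial derivative of $p_Z$ is non-zero.
\end{lemma}

\begin{proof}[Lemma~\ref{point}]
By (P1), $q$ has opposite signs at two positive points. Pass from one to the other by changing one coordinate at a time. After a small perturbation of the two points, $q$ is non-zero at all intermediate points. So $q$ has opposite signs at two positive points that differ in a single variable $x$.

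Write $q=q_0+xq_1$ with $q_0,q_1$ independent of $x$. There is then a non-empty open set $U$ of positive values of the other variables on which $q_1\neq0$ and $-q_0/q_1>0$. Division with respect to $x$ gives $q_1^Nrh=bq+\rho$ for some $N$, with $\rho$ independent of $x$. The prime $q$ divides none of $q_1,r,h$, since $q_1$ and $r$ do not involve $x$. Hence $\rho\neq0$. Choose a point of $U$ with $\rho\neq0$, and set $x=-q_0/q_1$. There $q=0$, $rh\neq0$ and $\partial p_Z/\partial x=q_1r\neq0$.
\end{proof}

Suppose that $p(M)=0$ and that some partial derivative of $p$ is non-zero at $M$. Then $RME$ has rank $s-1$, and $\adj(RME)=\xi\eta^t$, where $\xi$ spans its kernel and $\eta$ its left kernel. Put $\gamma=E\xi$, $w=R^t\eta$ and $\beta=M\gamma$. Then
\begin{equation}\label{grad}
0\neq\gamma\in\im(A),\qquad \beta\in\ker(A),\qquad \frac{\partial p}{\partial M_{j,i}}(M)=w_j\gamma_i,
\end{equation}
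where the last identity is Jacobi's formula for the derivative of a determinant.

\begin{lemma}\label{fold}
Let $c$ be a positive steady state of a smooth kinetics $K$, and let $M=\partial K(c)$ be as above. Assume that
$$\Theta:=\sum_j w_j\,\frac{d^2}{dt^2}K_j(c+t\gamma)\Big|_{t=0}\neq0.$$
Then, after one $K_j$ is multiplied by a suitable positive constant, the class of $c$ contains two positive steady states at which $p(\partial K)$ is non-zero and has opposite signs.
\end{lemma}

\begin{proof}[Lemma~\ref{fold}]
This is the usual Lyapunov--Schmidt argument. Choose $j$ with $w_j\ne0$, and let $K^\mu$ be $K$ with $K_j$ multiplied by $e^\mu$. Put $F(\zeta,\mu)=RK^\mu(c+E\zeta)$. Choose linear coordinates $\zeta=(t,\zeta')$ in which $\xi$ is the first basis vector, and linear coordinates $F=(F_1,F')$ with $F_1=\eta^tF$. At the origin, the first row and the first column of $\partial F/\partial\zeta$ vanish, so $\partial F'/\partial\zeta'$ is invertible.

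Solve $F'=0$ for $\zeta'(t,\mu)$, and let $\varphi(t,\mu)=F_1(t,\zeta'(t,\mu),\mu)$. At the origin we have $\partial\zeta'/\partial t=0$, and therefore
$$\varphi=\varphi_t=0,\qquad \varphi_{tt}=\Theta\neq0,\qquad\varphi_\mu=w_jK_j(c)\neq0.$$
For small $\mu$ of the appropriate sign, $\varphi(\cdot,\mu)$ thus has two simple zeros near $0$, with opposite slopes. By the Schur complement formula, $p(\partial K^\mu)$ equals $\varphi_t$ times a continuous non-vanishing function along $F'=0$.
\end{proof}

\begin{proof}[Lemma~\ref{content}]
A factor of a non-zero $A$-homogeneous polynomial is $A$-homogeneous, as one sees by comparing the terms of highest and of lowest degree in each group of variables. So $g_Z$ is $A$-homogeneous. Hence an admissible rescaling multiplies all its monomials by the same positive number.

If $h$ is $A$-homogeneous and $p_Z=hr$, then each component of $p_Z$ is $h$ times a component of $r$. So $h$ divides $g_Z$. If $q$ is an $A$-homogeneous factor of $\op_Z$, this applies to $h=qg_Z$ and shows that $q$ is constant.
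\end{proof}

\begin{proof}[Theorem~\ref{pl}]
Given $M\in\Sigma(Z)$, $u\in\mF$ and $c\in\R^n_+$, define a kinetics in $\mK^g(Z)$ by
\begin{equation}\label{choose}
v_{j,i}=M_{j,i}c_i/u_j,\qquad k_j=u_j/c^{v_j}.
\end{equation}
It satisfies $K(c)=u$ and $\partial K(c)=M$. Taking $p(M)\neq0$ shows that $\capa(\mK^g(Z))\geq1$. Hence (ii) implies (i).

\smallskip\noindent\emph{(iv) implies (iii).}
At a positive steady state $c$ we have $\partial K(c)=(u_jv_{j,i}/c_i)$ with $u=K(c)\in\mF$. For $u,u'\in\mF$, the ratio $u'_j/u_j$ is constant on coupling classes. So for fixed $V$, any two of these Jacobians differ by an admissible rescaling. By Lemma~\ref{content}, $g_Z$ has the same sign at both, and by (iv) so does $\op_Z$.

\smallskip\noindent\emph{(iv) implies (ii).}
Let $a\neq b$ be positive steady states in one class, and put $u=K(a)$, $u'=K(b)$. As is usual in proofs of injectivity \cite{CF,M+}, we use the logarithmic mean $L(x,y)=(x-y)/(\log x-\log y)$, with $L(x,x)=x$. The matrix $M\in\Sigma(Z)$ with entries
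$$M_{j,i}=\frac{L(u_j,u'_j)\,v_{j,i}}{L(a_i,b_i)}$$
satisfies $M(a-b)=u-u'\in\ker(A)$. Hence $p(M)=0$, and (iv) gives $g_Z(|M|)=0$. Now $L(u_j,u_j')/u_j=L(1,u'_j/u_j)$ is constant on coupling classes. So $M$ is an admissible rescaling of $\partial K(a)$, and $g_Z(|\partial K(a)|)=0$. Thus $a$ is degenerate.

\smallskip\noindent\emph{If (iv) fails, then (i) and (iii) fail.}
By (P2), $\op_Z$ has a mixed irreducible factor $q$. By Lemma~\ref{content}, $q$ is not $A$-homogeneous. Consider the Euler operators
$$\theta_i=\sum_jx_{j,i}\frac{\partial}{\partial x_{j,i}},\qquad \theta_P=\sum_{j\in P}\sum_ix_{j,i}\frac{\partial}{\partial x_{j,i}}.$$
For one of them, say $\theta$, the polynomial $\theta q$ is not a scalar multiple of $q$. Since $\deg\theta q\leq\deg q$, it is not divisible by $q$. Lemma~\ref{point} with $h=\theta q$ gives $M\in\Sigma(Z)$ such that $p(M)=0$ and $\theta p_Z=r\,\theta q\neq0$ at $|M|$. By \eqref{grad}, the values of the operators at $|M|$ are
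\begin{equation}\label{euler}
\theta_ip_Z=\gamma_i\sum_jw_jM_{j,i},\qquad \theta_Pp_Z=\sum_{j\in P}w_j\beta_j.
\end{equation}

Keep $M$ fixed, let $(u,c)$ vary in $\mF\times\R^n_+$, and define $K$ by \eqref{choose}. Then $K_j(c+t\gamma)=u_j\prod_i(1+t\gamma_i/c_i)^{v_{j,i}}$, whose second derivative at $t=0$ is
\begin{equation}\label{second}
\frac{\beta_j^2}{u_j}-\sum_i\frac{M_{j,i}\gamma_i^2}{c_i}.
\end{equation}
Choose a reaction $j_P$ in each coupling class $P$. As $\beta$ and $u$ both lie in $\ker(A)$, we have $\beta_j/u_j=\beta_{j_P}/u_{j_P}$ for $j\in P$. Therefore
$$\Theta=\sum_P\frac{\beta_{j_P}\,\theta_Pp_Z}{u_{j_P}}-\sum_i\frac{\gamma_i\,\theta_ip_Z}{c_i}.$$
The numerators do not depend on $(u,c)$. They are not all zero: by \eqref{euler}, $\theta_Pp_Z\neq0$ forces $\beta_{j_P}\neq0$, and $\theta_ip_Z\neq0$ forces $\gamma_i\neq0$.

The denominators are pairwise non-proportional linear forms on $\ker(A)\times\R^n$. Their reciprocals have poles along distinct hyperplanes, so they are linearly independent on the open subset $\mF\times\R^n_+$. Hence $\Theta\neq0$ for some $(u,c)$. Lemma~\ref{fold} now gives two non-degenerate steady states in one class, for the same power-law kinetics, with determinants of opposite signs.
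\end{proof}

\begin{proof}[Proposition~\ref{hill}]
Fix $u\in\mF$ and let $\mathbf 1=(1,\dots,1)$. Apply Lemma~\ref{point} to a mixed irreducible factor of $p_Z$, with $h=1$. By \eqref{grad}, we obtain $M\in\Sigma(Z)$ with $p(M)=0$ and a pair $(j_0,i_0)$ with $z_{j_0,i_0}\neq0$ and $w_{j_0}\gamma_{i_0}\neq0$.

(i) For arbitrary $\delta_{j,i}>0$ put
\begin{equation}\label{choosehill}
v_{j,i}=\Big(1+\frac1{\delta_{j,i}}\Big)\frac{M_{j,i}}{u_j},\qquad k_j=u_j\prod_{i:\,z_{j,i}\neq0}(1+\delta_{j,i}).
\end{equation}
At $c=1$, the function $\log(c^v/(\delta+c^v))$ has first derivative $e=v\delta/(1+\delta)$ and second derivative $-e-e^2/\delta$. Hence the Hill-type kinetics \eqref{choosehill} satisfies $K(\mathbf 1)=u$ and $\partial K(\mathbf 1)=M$. Comparing with \eqref{second}, we find
$$\Theta=\Theta_0-\sum_{z_{j,i}\neq0}\frac{w_jM_{j,i}^2\gamma_i^2}{u_j\delta_{j,i}},$$
where $\Theta_0$ does not depend on the $\delta_{j,i}$. This expression is not constant in $\delta_{j_0,i_0}$. So we can arrange $\Theta\neq0$ and apply Lemma~\ref{fold}.

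(ii) Choose distinct $t_1,\dots,t_\ell$ so small that the vectors $c^{(k)}=\mathbf 1+t_k\gamma$ and $u+t_k\beta$ are positive. For $z_{j,i}\neq0$, choose a smooth function $\psi_{j,i}$ on $\R$ whose derivative has sign $z_{j,i}$ everywhere, and such that
$$\psi_{j,i}(c^{(k)}_i)=M_{j,i}(c^{(k)}_i-1),\qquad\psi_{j,i}'(c_i^{(k)})=M^*_{j,i}\qquad\text{for all }k.$$
This is possible because $M_{j,i}$ and $M^*_{j,i}$ both have sign $z_{j,i}$. Put $\psi_{j,i}=0$ if $z_{j,i}=0$. Let $\chi\colon\R\to\R_+$ be smooth, with $\chi'>0$, and equal to the identity near all the numbers $u_j+t_k\beta_j$. Then
$$K_j(c)=\chi\Big(u_j+\sum_i\psi_{j,i}(c_i)\Big)$$
defines a kinetics in $\mK^d(Z)$ with $K(c^{(k)})=u+t_k\beta\in\ker(A)$ and $\partial K(c^{(k)})=M^*$.
\end{proof}

\begin{proof}[Theorem~\ref{main}]
By (P2), if $\op_Z$ is mixed then so is $p_Z$. Hence exactly one of the three cases occurs. The first column is Theorem~\ref{pl}. In case (a), all capacities are at most $1$ by Theorem~\ref{wf}. They are at least $1$ by \eqref{choose} and \eqref{choosehill}, applied to any $M\in\Sigma(Z)$.

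In cases (b) and (c), the remaining entries follow from Proposition~\ref{hill}, with $p(M^*)\neq0$. For the last statement, take $M^*$ to be the Jacobian of the kinetics at the given stable steady state.
\end{proof}

\begin{proof}[Proposition~\ref{realize}]
\emph{Step 1: a polynomial system.}
Let $\lambda=(\lambda_1,\dots,\lambda_N)$ list the affine functions that occur in $\Phi$, together with $2d$ rational affine functions defining the facets of $B$. Then $\lambda(x)$ is positive if and only if $x\in B^\circ$. We have $\Phi=\Gamma\log\lambda$ for a rational $d\times N$ matrix $\Gamma$. It has rank $d$, because the Jacobian of $\Phi$ is non-singular somewhere.

Let $\Lambda\subset\R^{N+1}$ be the span of the vectors $(1,\lambda(x))$, $x\in\R^d$. It is a rational subspace of dimension $d+1$. Its positive vectors are exactly the positive multiples of the $(1,\lambda(x))$ with $x\in B^\circ$. Put $n=N-d$. Choose an integer $n\times(N+1)$ matrix $A$ with kernel $\Lambda$, and an integer $N\times n$ matrix $V'$ with image $\ker(\Gamma)$. Both have rank $n$. Let $v'_1,\dots,v_N'$ be the rows of $V'$. Choose a positive integer vector $v_0$ such that all $v_j=v_0+v'_j$ are positive, and consider the system
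\begin{equation}\label{vertical}
A\,(k_jc^{v_j})_{j=0}^N=0,\qquad c\in\R^n_+ .
\end{equation}

Put $k'=(k_1,\dots,k_N)/k_0$. A point $c$ solves \eqref{vertical} if and only if
$$V'\log c=\log\lambda(x)-\log k'$$
for some $x\in B^\circ$, which is then unique. For given $x$, this equation has a solution $c$ if and only if $\Phi(x)=\Gamma\log k'$, and the solution is unique. So the solutions of \eqref{vertical} are in bijection with the fiber of $\Phi$ over $\Gamma\log k'$. As $k'$ varies, $\Gamma\log k'$ ranges over $\R^d$.

To compare degeneracy, divide \eqref{vertical} by $k_0c^{v_0}$ and differentiate with respect to $\log c$ at a solution. A vector $\mu$ lies in the kernel if and only if $(0,\lambda(x)\circ V'\mu)\in\Lambda$. This means that $V'\mu=D\xi$ for some $\xi\in\R^d$, where $D$ is the Jacobian of $\log\lambda$ at $x$. Both $V'$ and $D$ are injective. So a non-zero $\mu$ exists if and only if $\Gamma D\xi=0$ for some $\xi\neq0$, that is, if and only if the Jacobian of $\Phi$ is singular at $x$.

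\smallskip\noindent\emph{Step 2: a bimolecular network.}
Write $A=A^+-A^-$ with $A^\pm$ the positive and negative parts. Each row of $A$ is non-zero and orthogonal to a positive vector. So $A^-$ has no zero row.

Take species $S_i$ and $Q_i$ for $i=1,\dots,n$, and let $c_i$ be the concentration of $S_i$. Take a species $W_v$ for each non-zero $v\in\Z^n_{\geq0}$ whose coordinate sum is at most the largest coordinate sum of the $v_j$. Let $W_0$ denote the zero complex. For each such $v$ fix an index $i(v)$ with $v_{i(v)}>0$, and let $\bar v$ be $v$ with that coordinate lowered by one. For each $j$, list the molecules of $\sum_i(A^+_{i,j}S_i+A^-_{i,j}Q_i)$ with repetition as $Y_{j,1},\dots,Y_{j,N_j}$, and take new species $U_{j,0},\dots,U_{j,N_j}$. The reactions are
\begin{gather*}
S_{i(v)}+W_{\bar v}\rightleftharpoons W_v,\qquad\qquad S_i+Q_i\to0,\\
W_{v_j}\to W_{v_j}+U_{j,0},\qquad U_{j,k-1}\to U_{j,k}+Y_{j,k}\quad(1\leq k\leq N_j),\qquad U_{j,N_j}\to0.
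\end{gather*}
The reaction $S_i+Q_i\to0$ serves to subtract two fluxes, as in \cite{BGK}.

Let $\nu_v$ be the net forward rate of the reversible reaction, and $\alpha_i$ the rate of $S_i+Q_i\to0$. Let $u_j$ be the rate at which $U_{j,0}$ is produced, and $\rho_{j,k}$ the rate at which $U_{j,k}$ is consumed. The equations for the $W_v$ form a unitriangular system in the $\nu_v$. The equations for the $U_{j,k}$ are $u_j-\rho_{j,0}$ and $\rho_{j,k-1}-\rho_{j,k}$. Modulo these, the equations for $Q_i$ and $S_i$ are $(A^-u)_i-\alpha_i$ and $(A^+u)_i-\alpha_i$. Hence a constant invertible linear map transforms the vector field into
\begin{equation}\label{groups}
(\nu_v)_v,\qquad(\rho_{j,k}-u_j)_{j,k},\qquad(\alpha_i-(A^-u)_i)_i,\qquad Au.
\end{equation}
These are linearly independent linear forms in the reaction rates, so the network has full rank.

The first three groups in \eqref{groups} have a triangular, non-singular Jacobian with respect to the concentrations of the $W_v$, $U_{j,k}$ and $Q_i$. Setting them to zero determines these concentrations uniquely as positive functions of $c$. For $Q_i$, positivity holds because $(A^-u)_i>0$. The concentration of $W_v$ is a positive constant times $c^v$. Thus $u_j=k_jc^{v_j}$, where $(k_0,\dots,k_N)$ depends on the rate vector and takes all positive values.

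The last group in \eqref{groups} is now the system \eqref{vertical}. By the Schur complement formula, the elimination preserves non-degeneracy. The proposition follows with $\pi(\kappa)=\Gamma\log k'$.
\end{proof}

\begin{proof}[Lemma~\ref{dense}]
The set $\mL_h$ is a $\Q$-vector space, so its closure is an $\R$-vector space. Since polynomials are dense in $C^1(B)$, it suffices to approximate each monomial $x^a$. Write $hx^a=\lambda_1\cdots\lambda_r$ with rational affine $\lambda_k$ and $r\geq1$, inserting the factor $1$ if necessary. For small rational $\varepsilon>0$, applying the fundamental theorem of calculus $r$ times gives
$$\sum_{T\subseteq\{1,\dots,r\}}(-1)^{r-\#T}\log\Big(1+\varepsilon\sum_{k\in T}\lambda_k\Big)
=(-1)^{r-1}(r-1)!\;\varepsilon^r\,hx^a\,g_\varepsilon,$$
where
$$g_\varepsilon=\int_{[0,1]^r}\Big(1+\varepsilon\sum_k t_k\lambda_k\Big)^{-r}dt.$$
The sum on the left lies in $\mL(B)$, so $x^ag_\varepsilon\in\mL_h$. Finally, $g_\varepsilon\to1$ in $C^1(B)$ as $\varepsilon\to0$.
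\end{proof}

\begin{proof}[Theorem~\ref{counter}]
Let $I=[1,\ell+2]$ and $f(x)=(x-2)(x-3)\cdots(x-\ell-1)$. For a function on $I$, let $\|\cdot\|$ be the larger of the suprema of its absolute value and of the absolute value of its derivative. Fix a rational $\varepsilon>0$ so small that, with $\phi=\varepsilon f^2$, the function $(1+\phi)/(x^2+\phi)$ has negative derivative on $I$. This is possible because the function tends to $x^{-2}$ in $C^1(I)$ as $\varepsilon\to0$. Put
$$G_1^0=\log(1+\phi),\qquad G_2^0=\log(1+\phi/x^2).$$
Each $G^0_k/f^2$ is smooth on $I$ and takes rational values at the zeros of $f$.

\smallskip\noindent\emph{Step 1: approximation.}
We claim that for $k=1,2$ there is $G_k\in\mL(I)$ with
$$G_k=G_k^0+f^3\eta_k,\qquad \eta_k\text{ smooth and }\|\eta_k\|\text{ as small as we wish}.$$
If $g\in\mL_{f^2}$, then $(f^2g)'$ is a rational function with rational coefficients. At a zero $a$ of $f$ we therefore have $g(a)=(f^2g)''(a)/(2f'(a)^2)\in\Q$. So evaluation at the zeros of $f$ is a $\Q$-linear map $\mL_{f^2}\to\Q^\ell$. By Lemma~\ref{dense} its image is dense in $\R^\ell$, hence it is all of $\Q^\ell$.

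Choose $g\in\mL_{f^2}$ that agrees with $G_k^0/f^2$ at the zeros of $f$. Then $G_k^0-f^2g=f^3b$ with $b$ smooth. By Lemma~\ref{dense} there is $\tilde g\in\mL_{f^3}$ with $\|\tilde g-b\|$ arbitrarily small. The function $G_k=f^2g+f^3\tilde g$ proves the claim, with $\eta_k=\tilde g-b$.

Now define
\begin{align*}
\phi_1&=e^{G_1}-1=\phi+(1+\phi)(e^{f^3\eta_1}-1),\\
\phi_2&=x^2(e^{G_2}-1)=\phi+(x^2+\phi)(e^{f^3\eta_2}-1).
\end{align*}
Then $\phi_k=\phi+f^3\zeta_k$ with $\zeta_k$ smooth, and $\|\zeta_k\|\to0$ as $\|\eta_k\|\to0$. Put
$$\sigma=\frac{1+\phi_1}{x^2+\phi_2},\qquad\tau=\frac{\zeta_2-\zeta_1}{x^2+\phi_2}.$$
There are constants $C,c_0>0$, depending only on $f$ and $\varepsilon$, such that for all sufficiently small $\|\eta_1\|,\|\eta_2\|$ we have
\begin{equation}\label{est}
0\leq f^2\leq\frac{C\phi_1}{1+\phi_1}\quad\text{and}\quad \sigma'\leq-c_0\quad\text{on }I,\qquad 4C\,\|f\|\,\|\tau\|<c_0 .
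\end{equation}
The first bound holds because $\phi_1=f^2(\varepsilon+f\zeta_1)$, the second by the choice of $\varepsilon$, and the third because $\|\tau\|\to0$. Fix $G_1,G_2$ accordingly.

\smallskip\noindent\emph{Step 2: the map and its fibers.}
Let $B=I\times[-1,1]$. On $B^\circ$ define
$$\Phi(x,y)=\Big(\log(1-y^2)-G_1(x),\ \ \log(x^2-y^2)-2\log x-G_2(x)\Big).$$
The affine functions $1\pm y$, $x\pm y$ and $x$ are positive on $B^\circ$, so both components lie in $\mL(B)$. We have
$$e^{\Phi_1}=\frac{1-y^2}{1+\phi_1(x)},\qquad e^{\Phi_2}=\frac{x^2-y^2}{x^2+\phi_2(x)}.$$
With $\alpha=1-e^{\Phi_1}$ and $\beta=1-e^{\Phi_2}$, a fiber of $\Phi$ is therefore the solution set of
\begin{equation}\label{fiber}
y^2+\phi_1(x)=\alpha\,(1+\phi_1(x)),\qquad y^2+\phi_2(x)=\beta\,(x^2+\phi_2(x))
\end{equation}
for fixed $\alpha,\beta$. The first equation and \eqref{est} give the inequality below, and subtracting the two equations gives the identity:
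\begin{equation}\label{key}
f(x)^2\leq C\alpha,\qquad \beta=\alpha\,\sigma(x)+\tau(x)f(x)^3 .
\end{equation}

If $\alpha<0$, the fiber is empty. If $\alpha=0$, then \eqref{key} and \eqref{fiber} give $f(x)=0$, $y=0$ and $\beta=0$. Conversely, the $\ell$ points $(2,0),\dots,(\ell+1,0)$ solve \eqref{fiber} for $\alpha=\beta=0$, so they form the fiber $\Phi^{-1}(0)$. The Jacobian of $\Phi$ is singular at each of them, because $\partial\Phi/\partial y$ vanishes on $y=0$.

Let $\alpha>0$, and let $(x,y)$ and $(\tilde x,\tilde y)$ lie in the same fiber. By \eqref{est} and \eqref{key},
\begin{align*}
c_0\alpha\,|x-\tilde x|&\leq\alpha\,|\sigma(x)-\sigma(\tilde x)|=|\tau(x)f(x)^3-\tau(\tilde x)f(\tilde x)^3|\\
&\leq|\tau(x)-\tau(\tilde x)|\,|f(x)|^3+3\,|\tau(\tilde x)|\max\{f(x)^2,f(\tilde x)^2\}\,|f(x)-f(\tilde x)|\\
&\leq4C\,\|f\|\,\|\tau\|\,\alpha\,|x-\tilde x|.
\end{align*}
The last bound in \eqref{est} forces $x=\tilde x$. Then \eqref{fiber} gives $y=\pm\tilde y$. So every fiber other than $\Phi^{-1}(0)$ has at most two points.

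Finally, $G_1'(2)=G_2'(2)=0$, since $f^2$ divides $G_1$ and $G_2$. At the points $(2,\pm\frac12)$ we therefore have
$$\frac{\partial\Phi_1}{\partial x}=0,\qquad\frac{\partial\Phi_1}{\partial y}=\frac{-2y}{1-y^2}\neq0,\qquad\frac{\partial\Phi_2}{\partial x}=\frac{2y^2}{x(x^2-y^2)}\neq0.$$
These two points lie in one fiber, and the Jacobian is non-singular at both. Proposition~\ref{realize} turns $\Phi$ into the required network.
\end{proof}

\begin{proof}[Theorem~\ref{nofold}]
On $B=[-1,1]\times[-1,7\ell]$, the map $(x,y)\mapsto(e^x\cos y,e^x\sin y)$ has Jacobian determinant at least $e^{-2}$. It takes the value $(1,0)$ at the interior points $(0,2\pi k)$, $k=0,\dots,\ell-1$. Any sufficiently $C^1$-close map $\Phi$ has non-singular Jacobian on $B$ and takes this value at least $\ell$ times in $B^\circ$. By Lemma~\ref{dense} with $h=1$, we can choose such a $\Phi$ with components in $\mL(B)$.

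The network given by Proposition~\ref{realize} has at least $\ell$ positive steady states for some rate vector, and it never has a degenerate one. The pairs $(\kappa,c)$ with $c$ a positive steady state form a connected set, since they are the image of $\mF\times\R^n_+$ under $(u,c)\mapsto((u_j/c^{v_j})_j,c)$, where $\mF$, $n$ and the $v_j$ now refer to this network. Hence the determinant has constant sign on this set.
\end{proof}

\end{document}
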